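\documentclass[reqno,tbtags,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\V}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{mlem}{Main Lemma}
\theoremstyle{definition}
\newtheorem{quest}[theorem]{Question}

\title[A quantitative Sabitov theorem]{A quantitative Sabitov theorem for polyhedra of arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Sabitov and Gaifullin, the suitably normalized volume of a simplicial polyhedron of dimension $n\ge3$ satisfies a monic relation whose coefficients are integral polynomials in the squared edge lengths. We show that the relation can be chosen so that its $i$th coefficient has norm at most~$B^{2i}$, where $B$ is polynomial in the size of the polyhedron. The main step is a polynomial estimate for the volume of a complex polyhedron in terms of its orthogonal edge lengths. It answers affirmatively a question posed by Gaifullin in 2012, and we show that the optimal exponent in that question lies between $n$ and $\frac32n+O(1)$. We also prove the Bellows Conjecture for spherical and hyperbolic polyhedra with $m$ vertices and edges shorter than a fixed negative power of~$m$. The previous threshold was $2^{-m^2(n+4)}$.
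\end{abstract}

\maketitle

\section{Introduction}

Heron's formula is a monic equation, with small integral coefficients, for four times the area of a triangle. Polygons with more sides satisfy no such equation, but simplicial polyhedra of dimension at least~$3$ always do. This paper is concerned with the size of the coefficients and of the roots of these equations.

We use the definitions of~\cite{Gai14b}, and cite its statements by their numbers in the 2012 preprint. Let $Z=\sum c_\sigma\sigma$ be a non-zero simplicial $(n-1)$-cycle with integral coefficients, for example, the fundamental cycle of an oriented pseudo-manifold. Let $K$ be its support and $\V$ the vertex set of~$K$. Put
$$
m=|\V|,\qquad c_\Sigma=\sum|c_\sigma|,\qquad c_{\max}=\max|c_\sigma|.
$$
A \textit{polyhedron\/} of combinatorial type~$Z$ is a mapping $P\colon|K|\to\R^n$ that is linear on simplices. Replacing $\R^n$ with~$\C^n$, we get a \textit{complex polyhedron}. We write $x_v=P(v)$ and use the bilinear form $(x,y)=\sum x_iy_i$. The squared (orthogonal) edge lengths and the oriented volume are
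$$
\ell_{uv}=(x_u-x_v,x_u-x_v),\qquad
V_Z(P)=\frac1{n!}\sum_{\sigma=\{v_1,\ldots,v_n\}}c_\sigma\det(x_{v_1},\ldots,x_{v_n}).
$$
Let $\ell$ be the set of the $\ell_{uv}$ with $\{u,v\}\in K$, let $|\ell|$ be the largest of their absolute values, and put $W=2^{[\frac n2]}n!\,V_Z(P)$.

\begin{theorem}[Gaifullin {\cite[Theorem 1.7]{Gai14b}}]\label{theorem_known}
Let $n\ge3$. For every $Z$ there are polynomials $b_i$ with integral coefficients such that all polyhedra of combinatorial type~$Z$ satisfy
\begin{equation}\label{eq_rel}
W^{2N}+b_1(\ell)W^{2N-2}+\dots+b_N(\ell)=0.
\end{equation}
\end{theorem}

The case $n=3$ is due to Sabitov~\cite{Sab96}, with integrality of the coefficients due to Connelly, Sabitov, and Walz~\cite{CSW97}. For $n=4$ see~\cite{Gai14a}. The proof of Theorem~\ref{theorem_known} uses places of fields and gives no information on the size of the~$b_i$. Our main result supplies this information. Denote by $\|b\|$ the sum of the absolute values of the coefficients of a polynomial~$b$, and put
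$$
\gamma_n=\frac{(n+1)(n+2)}{2(n-2)}=\frac{n+5}2+\frac6{n-2}.
$$

\begin{theorem}\label{theorem_main}
Let $n\ge3$ and $\gamma>\gamma_n$. There is a constant $C=C(n,\gamma)$ such that for every~$Z$ the relation~\eqref{eq_rel} can be chosen with $b_i$ homogeneous of degree~$ni$, with integral coefficients, and with
$$
\|b_i\|\le (C\,c_\Sigma\, m^\gamma)^{2i},\qquad i=1,\ldots,N.
$$
\end{theorem}

The degree $N$ is not estimated here. However, the bound implies that all roots of~\eqref{eq_rel} have absolute value at most $2Cc_\Sigma m^\gamma|\ell|^{n/2}$, whatever $N$ is.

A relation~\eqref{eq_rel} is an identity in the coordinates of the vertices, so it holds for complex polyhedra too. Thus the real issue is the volume of complex polyhedra, whose diagonals cannot be bounded in terms of their edges. Let $C_Z$ be the least constant such that $|V_Z(P)|\le C_Z|\ell|^{n/2}$ for all complex polyhedra of type~$Z$. Gaifullin deduced from Theorem~\ref{theorem_known} that $C_Z$ is finite. He asked whether $C_Z\le\mathrm{const}(n)\,c_{\max}m^{s_n}$ for some~$s_n$, and what the best exponent is \cite[Corollary 8.1 and Question 8.2]{Gai14b}. We know of no later work on this question.

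\begin{theorem}\label{theorem_est}
Let $n\ge3$ and $\gamma>\gamma_n$. Every complex polyhedron in~$\C^n$ satisfies
$$
|V_Z(P)|\le C(n,\gamma)\,c_\Sigma\, m^{\gamma}\,|\ell|^{n/2}.
$$
\end{theorem}

\begin{cor}\label{cor_exp}
The estimate asked for by Gaifullin holds for all $n\ge3$. The infimum $s_n$ of the admissible exponents satisfies
$$
n\le s_n\le\frac{3n+5}2+\frac6{n-2},\qquad s_3\ge4.
$$
\end{cor}

So the optimal exponent grows linearly in~$n$. We have not been able to find its exact value.

The best known consequence of Theorem~\ref{theorem_known} is the Bellows Conjecture: the volume of a polyhedron in~$\R^n$ does not change under a \textit{flex}, that is, a continuous deformation preserving the edge lengths. The analogous statement fails in the sphere~$S^3$~\cite{Ale97} and holds for bounded polyhedra in the Lobachevsky spaces $\Lambda^n$ of odd dimension~\cite{Gai15}. In~\cite{Gai17} it is proved in all $S^n$ and~$\Lambda^n$, $n\ge3$, for polyhedra with edges shorter than $2^{-m^2(n+4)}$. That proof is a quantitative form of the collapsing argument of~\cite{Gai14b}, and is the earlier work closest to ours. Our method makes the threshold polynomial. We normalize the curvature to be~$\pm1$. In~$S^n$ the generalized oriented volume is taken modulo the volume of the sphere.

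\begin{theorem}\label{theorem_small}
Let $n\ge3$ and $\varkappa>\frac{n+2}{2(n-2)}$. There is $c=c(n,\varkappa)>0$ with the following property. If a simplicial polyhedron in $S^n$ or $\Lambda^n$ has $m$ vertices and all its edges are shorter than $cm^{-\varkappa}$, then its generalized oriented volume is constant under every flex.
\end{theorem}

Let us describe the proof of Theorem~\ref{theorem_est}. We replace places by Hermitian norms compatible with the bilinear form. The vertices are lifted to null vectors in~$\C^{n+2}$, and the polyhedron is mapped to the symmetric space of such norms. We then construct a self-mapping of this space that contracts $n$-dimensional volumes and keeps the cycle near the vertices. Its iterates sweep out a filling of~$Z$ of controlled size. The argument does not use Theorem~\ref{theorem_known}, which enters only in the passage to Theorem~\ref{theorem_main}.

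The self-mapping is an analogue, for the complex orthogonal group, of Tyler's iteration~\cite{Tyl87} and of the iteration for Lewis weights~\cite{CP15}. Bounding the Jacobian of a barycentre mapping by a trace is an idea of Besson, Courtois, and Gallot~\cite{BCG95}. For the use of volume contraction to kill homology, see~\cite{CMW23}. Our regularizing term is modelled on the flow towards a regular point at infinity, cf.~\cite{Leu14}.

The paper is arranged as follows. Section~\ref{section_ref} reduces Theorem~\ref{theorem_main} to Theorem~\ref{theorem_est}. Section~\ref{section_norms} introduces the space of norms. In section~\ref{section_scheme} we state Main Lemma and an integral estimate, and derive Theorem~\ref{theorem_est} from them. They are proved in sections~\ref{section_main} and~\ref{section_initial}. Corollary~\ref{cor_exp} and Theorem~\ref{theorem_small} are proved in sections~\ref{section_lower} and~\ref{section_small}.

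\section{Analytic reformulation}\label{section_ref}

Theorem~\ref{theorem_main} follows from Theorem~\ref{theorem_est} and the next proposition.

\begin{propos}
Suppose that $|W|\le B_0|\ell|^{n/2}$ for all complex polyhedra of type~$Z$, and let $B>\max(B_0,1)$. Then there is a relation~\eqref{eq_rel} in which $b_i$ is an integral homogeneous polynomial of degree $ni$ and $\|b_i\|\le B^{2i}$.
\end{propos}

\begin{proof}
Regard the $\ell_{uv}$, $\{u,v\}\in K$, as variables of weight~$1$, and let $y$ be a variable of weight~$n$. Let $I\subset\C[\ell,y]$ be the ideal of relations among the squared edge lengths and $y=W^2$. It is homogeneous and defined over~$\Q$. Its zero set is the closure, in the usual topology, of the set of values of $(\ell,W^2)$. Hence $|y|\le B_0^2|\ell|^n$ on this zero set.

By Theorem~\ref{theorem_known}, $I$ contains a homogeneous integral polynomial $f$ that is monic in~$y$, of degree $N_0$, say. Represent the elements of $R=\C[\ell,y]/(f)$ by polynomials of degree less than $N_0$ in~$y$, and give them the norm $\|\cdot\|$. Multiplication is bounded, so the completion of~$R$ is a Banach algebra under an equivalent norm. Consider its quotient by the closure of $I/(f)$. A character of the quotient determines a zero of~$I$ with $|\ell|\le1$. Thus the spectral radius of $y$ in the quotient is at most~$B_0^2$.

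Choose $B_1$ with $\max(B_0,1)<B_1<B$. By the spectral radius formula, for every large $N$ there is $g\in I/(f)$ with $\|y^N-g\|\le B_1^{2N}$. Passing to a homogeneous component and to the real part, we may assume that $g$ is real and of weight~$nN$. Write $g=\sum p_jg_j$, where the $g_j$ are fixed integral homogeneous generators of the $\C[\ell]$-module $I/(f)$ and the $p_j$ are real and homogeneous. Rounding the coefficients of the $p_j$ to integers changes $g$ by an element whose norm is at most polynomial in~$N$.

So for large $N$ there is an integral polynomial $b$ of weight~$nN$ and of degree less than $N_0$ in~$y$ such that $y^N+b\in I$ and $\|b\|\le2B_1^{2N}\le B^{2(N-N_0)}$. This is the required relation, because $b_i=0$ for $i\le N-N_0$.
\end{proof}

\section{Admissible norms}\label{section_norms}

From now on $d=n+2$. We write $|X|$ and $\langle X,Y\rangle$ for the standard Hermitian norm and product in~$\C^d$, and $\|S\|$ for the Frobenius norm of a matrix. Real and imaginary parts of matrices are taken entrywise.

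An \textit{admissible norm\/} is a norm $|X|_h=|gX|$, where $g\in O(d,\C)$ and $h=g^*g$. These norms form the symmetric space $\cH=O(d,\C)/O(d)$, which is complete, simply connected, and non-positively curved. Clearly
\begin{equation}\label{eq_CS}
|(X,Y)|\le|X|_h|Y|_h.
\end{equation}

To work \textit{in a frame at~$h$} means to replace vectors $X$ by $gX$ and matrices $A=\sum YY^*$ by~$gAg^*$, so that $h$ becomes the standard norm. In such a frame the tangent vectors at~$h$ are the purely imaginary Hermitian matrices~$S$. The geodesic in the direction~$S$ consists of the norms $|e^{tS}X|$, and its speed is~$\|S\|$. The spectrum of $S$ is symmetric about~$0$. Hence $|SX|\le\|S\||X|/\sqrt2$, and for $X\ne0$
\begin{equation}\label{eq_Lip}
\bigl|(d\log|X|_h)(S)\bigr|=\frac{|\langle SX,X\rangle|}{|X|^2}\le\frac{\|S\|}{\sqrt2}.
\end{equation}
We call $h$ and $h'$ \textit{$L$-close\/} if $|X|_{h'}\le L|X|_h$ for all~$X$. By the symmetry of the spectrum this relation is symmetric, and it implies that the distance between $h$ and $h'$ is at most $\sqrt d\,\log L$.

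\begin{lem}\label{lem_M}
Let $A$ be a positive definite Hermitian matrix. The function $h\mapsto\tr(hA)$ on~$\cH$ is convex and has a unique minimum point $M(A)$, which depends smoothly on~$A$. Put $\tau(Y)=Y^*A^{-1}Y$. Then the differential of $M$ at~$A$ satisfies
$$
\|dM(YY^*)\|\le\frac{\tau(Y)}{2\sqrt2},\qquad
\|dM(Y_1Y_2^*+Y_2Y_1^*)\|\le\sqrt{\tau(Y_1)\tau(Y_2)}.
$$
\end{lem}

\begin{proof}
Along a geodesic the function equals $\tr(e^{2tS}A)$. It has positive second derivative and grows exponentially with the distance. This gives the first assertion. It also shows that $h=M(A)$ if and only if $A$ is real in a frame at~$h$.

Choose a frame at $M(A)$ in which $A=\operatorname{diag}(a_1,\ldots,a_d)$, and let $S=dM(D)$. Differentiating the reality condition gives $\Im(D+SA+AS)=0$. Thus $|S_{jk}|=|\Im D_{jk}|/(a_j+a_k)$. Since $a_j+a_k\ge2\sqrt{a_ja_k}$, we get
$$
\|S\|\le\tfrac12\bigl\|\Im\bigl(A^{-1/2}DA^{-1/2}\bigr)\bigr\|.
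$$
The second inequality follows at once. For the first, write $A^{-1/2}Y=x+iy$ with $x,y$ real, and note that $\|yx^t-xy^t\|\le\sqrt2\,|x||y|\le\tau(Y)/\sqrt2$.
\end{proof}

\section{Scheme of proof of Theorem~\ref{theorem_est}}\label{section_scheme}

Fix a number $s$ with
\begin{equation}\label{eq_s}
0<s<\frac{2(n-2)}{n+2},\qquad\text{so that}\qquad\frac{d(s+2)}4<n.
\end{equation}
This is where the assumption $n\ge3$ is needed. For non-zero vectors $X_v\in\C^d$, $v\in\V$, put
$$
q(h)=\sum_{v\in\V}|X_v|_h^{-s},\qquad N_v(h)=\max(1,|X_v|_h),\qquad\lambda=m^{1/s}.
$$

\begin{mlem}
There are $\theta<1$ and $\varepsilon_0\in(0,1)$, depending only on $n$ and~$s$, such that for any non-zero vectors $X_v$ and any $\varepsilon\in(0,\varepsilon_0]$ there is a smooth mapping $F_\varepsilon\colon\cH\to\cH$ with the following properties.
\begin{itemize}
\item[(i)] $F_\varepsilon$ is $n$-Lipschitz and multiplies $n$-dimensional volumes by at most~$\theta$.
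\item[(ii)] If $h'$ lies on the geodesic segment from $h$ to $F_\varepsilon(h)$, then $q(h')\ge q(h)/(1+\varepsilon)$.
\item[(iii)] Every such $h'$ is $L_\varepsilon$-close to~$h$, where $L_\varepsilon\ge1$ depends only on $n$ and~$\varepsilon$.
\end{itemize}
\end{mlem}

We write $a\lesssim b$ or $a=O(b)$ if $a\le Cb$, where $C$ depends only on $n$ and on those of the parameters $s,\varepsilon,\eta$ that are present. In particular, $C$ does not depend on $Z$, $m$, or~$P$.

Let $P$ be a complex polyhedron. By homogeneity it is enough to estimate $V_Z(P)$ under the assumption $|\ell|\le1$. Put
$$
X_v=\Bigl(x_v,\ \frac{1-(x_v,x_v)}2,\ i\,\frac{1+(x_v,x_v)}2\Bigr),\qquad E=(0,\ldots,0,1,-i).
$$
Then $(X_u,X_v)=-\ell_{uv}/2$, $(X_v,E)=1$, and $(E,E)=0$. Moreover,
\begin{equation}\label{eq_det}
|\det(X_{v_0},\ldots,X_{v_n},E)|=n!\,|V(v_0,\ldots,v_n)|,
\end{equation}
where $V(v_0,\ldots,v_n)$ is the oriented volume of the simplex with vertices $x_{v_0},\ldots,x_{v_n}$. For non-negative weights $\nu=(\nu_v)_{v\in\V}$ put
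$$
T(\nu)=\sum_{v_0,\ldots,v_n\in\V}\nu_{v_0}\cdots\nu_{v_n}\,|V(v_0,\ldots,v_n)|.
$$
We say that $\nu$ is \textit{$B$-moderate at~$h$} if
$$
\sum_v\nu_v\le B\qquad\text{and}\qquad\nu_vN_v(h)^2\le B\lambda^{2-s}\quad\text{for all }v.
$$
The barycentric coordinates of a point $p\in|K|$ are denoted by~$p_v$.

\begin{propos}\label{propos_h0}
There is a mapping $h_0\colon|K|\to\cH$, smooth on every closed simplex, such that the following holds for every $(n-1)$-simplex $\sigma\in K$, endowed with the Riemannian metric $\sum_{v\in\sigma}N_v(h_0(p))^4\,dp_v^2$.
\begin{itemize}
\item[(a)] $p_vN_v(h_0(p))^2\lesssim1$ for all $p\in\sigma$ and all vertices $v$ of~$\sigma$.
\item[(b)] The differential of $h_0$ on $\sigma$ has norm $O(1)$.
\item[(c)] Let $0<\eta\le1$ and $B,L\ge1$. Suppose that $\nu(p)$ is measurable in $p\in\sigma$ and is $B$-moderate at some norm that is $L$-close to~$h_0(p)$. Then
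$$
\int_\sigma T(\nu(p))\,d\vol\lesssim(B\lambda)^{n+1}(L\lambda)^{2d\eta}.
$$
\end{itemize}
\end{propos}

\begin{proof}[Proof of Theorem~\ref{theorem_est}]
Let $\omega=dz_1\wedge\dots\wedge dz_n$. For a mapping $f\colon|K|\to\C^n$ that is smooth on simplices, put $V(f)=\int_Zf^*(z_1\,dz_2\wedge\dots\wedge dz_n)$. Then $V(P)=V_Z(P)$. By Stokes' theorem, the change of $V(f)$ under a homotopy is, up to sign, the integral of the pull-back of~$\omega$ over $Z\times[0,1]$.

Suppose that $f=\sum\mu_vx_v$, where the $\mu_v\ge0$ are smooth functions with sum~$1$ on a Riemannian manifold. For every $u$ we have $df=\sum(x_v-x_u)\,d\mu_v$. Taking the determinant and averaging over $u$ with the weights~$\mu_u$, we obtain
$$
f^*\omega=\sum_{v_0,\ldots,v_n}V(v_0,\ldots,v_n)\,\mu_{v_0}\,d\mu_{v_1}\wedge\dots\wedge d\mu_{v_n}.
$$
Hence
\begin{equation}\label{eq_pull}
\|f^*\omega\|\lesssim T(\nu)\qquad\text{whenever}\quad\mu_v+\|d\mu_v\|\lesssim\nu_v\ \text{ for all }v.
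\end{equation}

\textit{Step 1: a projection $\pi\colon\cH\to\C^n$.} Put $\psi(t)=(t^s+\lambda^{s-2}t^2)^{-1}$ and
$$
\mu_v(h)=\frac{\psi(|X_v|_h)}{\sum_u\psi(|X_u|_h)},\qquad\pi(h)=\sum_v\mu_v(h)\,x_v.
$$
By~\eqref{eq_Lip}, $\|d\mu_v\|\lesssim\mu_v$. Therefore $\|\pi^*\omega\|\lesssim T(\mu(h))$. In particular, $\pi^*\omega$ is bounded on~$\cH$.

Write $q=q(h)$. The vertices with $|X_v|_h\le\lambda(2/q)^{1/s}$ contribute at least $q/2$ to the sum defining~$q$. For these vertices $\psi(|X_v|_h)\ge|X_v|_h^{-s}/\bigl(1+(2/q)^{2/s-1}\bigr)$. Thus $\sum_u\psi(|X_u|_h)\gtrsim\min(1,q^{2/s})$. Since $t^2\psi(t)\le\lambda^{2-s}$, we conclude that
\begin{equation}\label{eq_mod}
\mu(h)\text{ is $B$-moderate at $h$ with }B\lesssim\max\bigl(1,q(h)^{-2/s}\bigr).
\end{equation}

Every $p\in|K|$ has a coordinate $p_v\ge1/n$, so (a) gives $q(h_0(p))\gtrsim1$. We choose $\varepsilon$ below, and put $F=F_\varepsilon$ and $f_j=\pi\circ F^j\circ h_0$.

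\textit{Step 2: $V(f_j)\to0$.} Since $\cH$ is contractible, $h_0(Z)=\partial\Gamma$ for a smooth singular $n$-chain~$\Gamma$. Then $V(f_j)=\int_\Gamma(\pi\circ F^j)^*\omega$. This tends to $0$ by (i) and the boundedness of~$\pi^*\omega$.

\textit{Step 3: from $P$ to $f_0$.} Use the linear homotopy, whose weights are $(1-t)p_v+t\mu_v(h_0(p))$. On $\sigma\times[0,1]$ with the product metric, (a) and (b) allow us to apply~\eqref{eq_pull} with
$$
\nu_v=\mu_v(h_0(p))+N_v(h_0(p))^{-2}\quad(v\in\sigma),\qquad\nu_v=\mu_v(h_0(p))\quad(v\notin\sigma).
$$
By~\eqref{eq_mod} these weights are $O(1)$-moderate at~$h_0(p)$. So (c) gives
$$
|V(P)-V(f_0)|\lesssim c_\Sigma\lambda^{n+1+2d\eta}.
$$

\textit{Step 4: from $f_j$ to $f_{j+1}$.} Let $H(p,t)$, $0\le t\le1$, be the geodesic from $h_0(p)$ to $F(h_0(p))$. Its speed is $O(1)$ by~(iii). Its derivative in $p$ is $O(1)$ by (b), (i), and the convexity of the length of Jacobi fields in non-positive curvature. The homotopy $\pi\circ F^j\circ H$ joins $f_j$ to~$f_{j+1}$. By~(i), it pulls $\omega$ back to a form of norm
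$$
O\bigl(\theta^j\,T(\mu(h))\bigr),\qquad h=F^j(H(p,t)).
$$
The norm $h$ is $L_\varepsilon^{j+1}$-close to $h_0(p)$ by~(iii), and $q(h)\gtrsim(1+\varepsilon)^{-j}$ by~(ii). Applying \eqref{eq_mod} and (c) for each fixed~$t$, we get
$$
|V(f_j)-V(f_{j+1})|\lesssim c_\Sigma\lambda^{n+1+2d\eta}\Bigl(\theta\,(1+\varepsilon)^{2(n+1)/s}L_\varepsilon^{2d\eta}\Bigr)^j.
$$

Since $\gamma>\gamma_n$, we can choose $s$ satisfying~\eqref{eq_s} with $(n+1)/s<\gamma$. Next choose $\varepsilon$ so that $\theta(1+\varepsilon)^{2(n+1)/s}<1$. Finally, choose $\eta$ so small that the expression in large brackets is less than~$1$ and $(n+1+2d\eta)/s\le\gamma$. Summing the geometric series gives $|V_Z(P)|\lesssim c_\Sigma m^\gamma$.
\end{proof}

\section{Proof of Main Lemma}\label{section_main}

Let $e_1,\ldots,e_d$ be the $h$-orthonormal basis obtained from the standard basis of~$\C^d$ by the Gram--Schmidt process. It depends smoothly on~$h$. Put $\kappa_j=(\varepsilon/2)^j$ and
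$$
A(h)=\sum_{v\in\V}\frac{X_vX_v^*}{|X_v|_h^{s+2}}+q(h)\sum_{j=1}^d\kappa_je_je_j^*,\qquad F_\varepsilon(h)=M(A(h)).
$$

Let $h'$ lie on the segment from $h$ to~$F_\varepsilon(h)$. By the convexity in Lemma~\ref{lem_M},
$$
\tr(h'A(h))\le\tr(hA(h))\le(1+\varepsilon)q(h).
$$
With $w_v=|X_v|_h^{-s}/q(h)$ and $t_v=|X_v|_{h'}^2/|X_v|_h^2$, this reads
$$
\sum_vw_vt_v+\sum_j\kappa_j|e_j|_{h'}^2\le1+\varepsilon.
$$
The second sum yields (iii) with $L_\varepsilon=(2/\kappa_d)^{1/2}$. The $w_v$ sum to~$1$, so the first sum and Jensen's inequality yield~(ii):
$$
\frac{q(h')}{q(h)}=\sum_vw_vt_v^{-s/2}\ge(1+\varepsilon)^{-s/2}\ge(1+\varepsilon)^{-1}.
$$

To prove (i), write $A(h)=\sum_aY_aY_a^*$, where $a$ runs over the vertices and the indices~$j$, with
$$
Y_v=|X_v|_h^{-1-s/2}X_v,\qquad Y_j=(q(h)\kappa_j)^{1/2}e_j.
$$
The numbers $\tau_a=Y_a^*A(h)^{-1}Y_a$ satisfy $0\le\tau_a\le1$ and $\sum_a\tau_a=d$.

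Take a frame at~$h$ and a tangent vector~$S$. Differentiating the orthonormality relations shows that the derivative of $e_j$ along $S$ is $\sum_{k\le j}\delta_{kj}e_k$, where
$$
\delta_{jj}=-\langle Se_j,e_j\rangle,\qquad\delta_{kj}=-2\langle Se_j,e_k\rangle\quad(k<j).
$$
Consequently
$$
dA(S)=\sum_a\varphi_a(S)\,Y_aY_a^*+\sum_{k<j}\sqrt{\kappa_j/\kappa_k}\,\bigl(\delta_{kj}Y_kY_j^*+\bar\delta_{kj}Y_jY_k^*\bigr),
$$
where $\varphi_v=-(s+2)\,d\log|X_v|_h$ and $\varphi_j=d\log q+2\delta_{jj}$. By~\eqref{eq_Lip}, each real linear functional $\varphi_a$ has norm at most $(s+2)/\sqrt2$.

Now apply $dM$ and use Lemma~\ref{lem_M}. The $a$th term of the first sum gives an operator $S\mapsto\varphi_a(S)\,dM(Y_aY_a^*)$ of rank at most one and of norm at most $(s+2)\tau_a/4$. The second sum gives an operator of norm at most $C(n)\sqrt\varepsilon$. Hence the nuclear norm of~$dF_\varepsilon$, that is, the sum of its singular values, is at most
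$$
\frac{d(s+2)}4+C'(n)\sqrt\varepsilon.
$$
By~\eqref{eq_s}, there are $n'<n$ and $\varepsilon_0$ such that this is at most $n'$ for $\varepsilon\le\varepsilon_0$. The largest singular value is then less than~$n$. The product of the $n$ largest ones is at most $\theta=(n'/n)^n<1$, by the inequality of arithmetic and geometric means. \qed

\section{Norms attached to simplices}\label{section_initial}

In this section we prove Proposition~\ref{propos_h0}. Parts (a) and (b) hold in greater generality, which will be used in section~\ref{section_small}.

\begin{lem}\label{lem_h0}
Let $X_v,E\in\C^d$ satisfy $(E,E)=0$ and $|(X_v,E)|\le1$. Suppose that $|(X_u,X_v)|\le1$ whenever $u$ and $v$, possibly equal, lie in a common simplex of~$K$. Then there is a mapping $h_0$, smooth on closed simplices, that satisfies {\rm(a)}, {\rm(b)}, and $|E|_{h_0(p)}\lesssim1$. The constants depend only on~$n$.
\end{lem}

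\begin{proof}
For $p\in\sigma$, let $(Y_a)$ be the list consisting of the vectors $\sqrt{p_v}\,X_v$ for $v\in\sigma$, the vector~$E$, and the standard basis vectors multiplied by~$\delta$. Here $\delta>0$ is independent of $p$ and $\sigma$, and is so small that $|(Y_a,Y_b)|\le1$ for all $a,b$. Put $A=\sum_aY_aY_a^*$. This matrix is positive definite and is an affine function of~$p$.

Fix an isotropic subspace $\Xi\subset\C^d$ of dimension $r=[d/2]$ and a basis $\xi_1,\ldots,\xi_r$ of it. Consider the function
$$
h\mapsto\tr(hA)+\log|\xi_1\wedge\dots\wedge\xi_r|_h^2.
$$
Along a geodesic the second term is the logarithm of a positive combination of exponentials, so it is convex. It is also Lipschitz. Thus the function has a unique minimum point $h_0(p)$, which is non-degenerate and smooth in~$p$.

Take a frame at $h_0(p)$, and let $\Pi$ be the Hermitian orthogonal projection onto~$\Xi$. The derivative of our function along $S$ is $2\tr(S(A+\Pi))$. Hence $A+\Pi$ is real, that is,
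\begin{equation}\label{eq_crit}
A-\bar A=\bar\Pi-\Pi.
\end{equation}
We have
$$
\|\Re A\|^2-\|\Im A\|^2=\tr(A\bar A)=\sum_{a,b}|(Y_a,Y_b)|^2\lesssim1,
$$
and $\|\Im A\|\lesssim1$ by~\eqref{eq_crit}. So $\|A\|\lesssim1$ and $|Y_a|\lesssim1$ for all~$a$. This proves (a) and the bound for~$E$.

Since $\Xi$ is isotropic, $\Pi\bar\Pi=0$. Therefore $(\bar\Pi-\Pi)^2=\Pi+\bar\Pi$ is an orthogonal projection of corank at most~$1$. By~\eqref{eq_crit} and $\|A\|\lesssim1$,
$$
|(\bar\Pi-\Pi)y|\le|Ay|+|\bar Ay|\lesssim\langle(\Re A)y,y\rangle^{1/2}.
$$
Hence $\Re A\gtrsim\Pi+\bar\Pi$. The Hessian of our function is thus at least
$$
4\tr(S^2A)=4\tr(S^2\Re A)\gtrsim\tr\bigl(S^2(\Pi+\bar\Pi)\bigr)\ge\|S\|^2/2,
$$
where the last step uses $|Sy|^2\le\|S\|^2/2$ for a unit vector~$y$. The gradient of $|X_v|_h^2$ has norm at most $\sqrt2\,|X_v|_h^2$. Implicit differentiation now gives $\|dh_0\|\lesssim\sum_v|X_v|^2_{h_0(p)}|dp_v|$, which implies~(b).
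\end{proof}

The image $h_0(\sigma)$ may have arbitrarily large diameter. The next lemma shows that it is nevertheless spread along boundedly many $r$-dimensional families of norms.

\begin{lem}\label{lem_flats}
For each $(n-1)$-simplex $\sigma\in K$ there is a set of $O(1)$ bases $J$ of~$\C^d$ with $|\det J|=1$, and a measurable partition of $\sigma$ into sets $\sigma_{J,z}$, $z\in\Z^r$, with the following properties. Write $J$ as $U_1,\ldots,U_r,U_1',\ldots,U_r'$, together with $U_0$ if $d$ is odd. Then
\begin{itemize}
\item[(1)] for $p\in\sigma_{J,z}$, the vectors $e^{z_k}U_k$, $e^{-z_k}U_k'$, and $U_0$ have $h_0(p)$-norm $O(1)$;
\item[(2)] $\vol(\sigma_{J,z})\lesssim1$.
\end{itemize}
\end{lem}

\begin{proof}
Keep the notation of the previous proof. For $\xi\in\Xi$, evaluating the Hermitian forms in~\eqref{eq_crit} at $\bar\xi$ gives $\sum_a|(Y_a,\xi)|^2\ge|\xi|^2$. Apply the Cauchy--Binet formula to the matrix of pairings of the $Y_a$ with an orthonormal basis of~$\Xi$. We find $r$ vectors in the list whose $r\times r$ matrix of pairings has determinant $\gtrsim1$ in absolute value. The entries of this matrix are $O(1)$, hence so are those of its inverse.

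Write these $r$ vectors as $t_kU_k$. Here $t_k>0$, and $U_k$ is one of the vectors $X_v$ ($v\in\sigma$), the vector~$E$, or a standard basis vector. There are $O(1)$ possibilities for $(U_1,\ldots,U_r)$. Let $U_1',\ldots,U_r'$ be the basis of $\Xi$ with $(U_k,U_l')=\delta_{kl}$. By the above, $t_kU_k$ and $U_k'/t_k$ have norm~$O(1)$.

If $d$ is odd, let $U_0$ be a vector orthogonal to all $U_k$ and $U_k'$ with $(U_0,U_0)=1$. The Gram determinant of the resulting basis~$J$ is~$\pm1$, so $|\det J|=1$. Up to a factor of modulus~$1$, $U_0$ is the cross product of the vectors $t_kU_k$ and $U_k'/t_k$. So its norm is $O(1)$ too. Assign $p$ to $\sigma_{J,z}$, where $J$ comes from the first choice of $r$ vectors that maximizes the absolute value of the determinant, and $z_k=[\log t_k]$. Then (1) holds.

The basis in (1) has determinant of modulus~$1$ and bounded vectors. Hence $|X|_{h_0(p)}$ is comparable to the maximum of the moduli of the coordinates of~$X$ in this basis. It follows that on $\sigma_{J,z}$ each function $N_v(h_0(p))$ is comparable to a constant~$N_v^0$. There the volume element is at most $O(1)$ times $\sum_{u\in\sigma}\prod_{v\ne u}(N_v^0)^2|dp_v|$, while $0\le p_v\lesssim(N_v^0)^{-2}$ by~(a). This proves~(2).
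\end{proof}

\begin{proof}[Proof of Proposition~\ref{propos_h0}\,{\rm(c)}]
Fix $J$, $z$, and $p\in\sigma_{J,z}$. Let $\nu=\nu(p)$ be $B$-moderate at a norm $h$ that is $L$-close to~$h_0(p)$, and write $N_v=N_v(h)$. Since $m=\lambda^s$, we have $\sum\nu_vN_v^2\le B\lambda^2$. By H\"older's inequality,
\begin{equation}\label{eq_mom}
\sum_v\nu_vN_v^t\le B\lambda^t,\qquad0\le t\le2.
\end{equation}
Put
$$
\alpha_k(X)=e^{z_k}|(X,U_k)|,\qquad\beta_k(X)=e^{-z_k}|(X,U_k')|,\qquad\alpha_0(X)=|(X,U_0)|,
$$
the last one only for odd~$d$. By~\eqref{eq_CS} and Lemma~\ref{lem_flats}, each of these $d$ functions is $O(LN_v)$ at~$X_v$ and $O(1)$ at~$E$.

We have two estimates for a simplex. First, $V(v_0,\ldots,v_n)^2$ is a constant multiple of the Cayley--Menger determinant, and $|\ell_{uv}|\le2N_uN_v$ for all $u,v\in\V$ by~\eqref{eq_CS}. Hence
$$
|V(v_0,\ldots,v_n)|\lesssim N_{v_0}\cdots N_{v_n}.
$$
Second, compute the determinant~\eqref{eq_det} by pairing its columns with the basis in Lemma~\ref{lem_flats}\,(1). This bounds $|V(v_0,\ldots,v_n)|$ by a sum over the $d!$ ways to assign the $d$ functions to the $d$ columns, each term being the product of the $d$ values.

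Combine the two estimates by the inequality $\min(1,x)\le x^\eta$. We find that $|V(v_0,\ldots,v_n)|$ is at most $O(1)$ times a sum, over the same assignments, of products with the following factors:
\begin{itemize}
\item $N_v\,(\phi(X_v)/N_v)^\eta$ if the function $\phi$ is assigned to a column $X_v$;
\item $\phi(E)^\eta$ if $\phi$ is assigned to~$E$.
\end{itemize}
Multiply by $\nu_{v_0}\cdots\nu_{v_n}$ and sum over the vertices. For each assignment the sum splits into one factor for every pair $(\alpha_k,\beta_k)$, $1\le k\le r$, and one for $\alpha_0$ if $d$ is odd. We estimate these factors using the function $\chi(x)=\min(x,1/x)^\eta$, $\chi(0)=0$. Note that
\begin{equation}\label{eq_chi}
\sum_{j\in\Z}\chi(e^jx)\lesssim1\qquad\text{uniformly in }x\ge0.
\end{equation}

\textit{Case 1: $\alpha_k$ and $\beta_k$ are both assigned to vertices.} The factor is
$$
\sum_{u,v}\nu_u\nu_vN_uN_v\Bigl(\frac{\alpha_k(X_u)}{N_u}\Bigr)^\eta\Bigl(\frac{\beta_k(X_v)}{N_v}\Bigr)^\eta.
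$$
Consider the terms with $N_u\ge N_v$; the others are symmetric. For them $N_uN_v\le N_u^{2-\eta}N_v^\eta$. Further, $N_u\ge1$ and $N_u\gtrsim\alpha_k(X_u)/L$, so
$$
\alpha_k(X_u)^\eta N_u^{-2\eta}\lesssim L^{2\eta}\chi(\alpha_k(X_u)).
$$
Thus each such term is $O\bigl(L^{3\eta}\cdot\nu_uN_u^2\cdot\chi(\alpha_k(X_u))\cdot\nu_vN_v^\eta\bigr)$. By moderateness and~\eqref{eq_mom}, the factor is at most $O(1)$ times
$$
B^2L^{3\eta}\lambda^{2-s+\eta}\sum_{v\in\V}\bigl(\chi(\alpha_k(X_v))+\chi(\beta_k(X_v))\bigr).
$$
This bound depends on $p$ only through $J$ and~$z_k$. By~\eqref{eq_chi} and $m=\lambda^s$, its sum over $z_k\in\Z$ is $O(B^2\lambda^{2+\eta}L^{3\eta})$.

\textit{Case 2: one of $\alpha_k,\beta_k$ is assigned to~$E$.} Since $\alpha_k(E)$ and $\beta_k(E)$ are $O(1)$, inequality~\eqref{eq_mom} bounds the factor by $O(1)$ times
$$
B\lambda L^\eta\bigl(\chi(\alpha_k(E))+\chi(\beta_k(E))\bigr).
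$$
The sum of this bound over $z_k$ is $O(B\lambda L^\eta)$.

\textit{Case 3: the function $\alpha_0$.} The factor is $O(B\lambda L^\eta)$ if $\alpha_0$ is assigned to a vertex, and $O(1)$ if it is assigned to~$E$.

Since $\vol(\sigma_{J,z})\lesssim1$, the integral in (c) is bounded by the sum over $J$, $z$, and the assignments of the products of these bounds. The sum over $z$ splits into the sums over the $z_k$ found above. Each of the $n+1$ vertex columns contributes~$B\lambda$, and the remaining powers of $L$ and $\lambda$ are at most $(L\lambda)^{2d\eta}$.
\end{proof}

\section{Lower estimates}\label{section_lower}

\begin{proof}[Proof of Corollary~\ref{cor_exp}]
The upper bound follows from Theorem~\ref{theorem_est} and the inequality $c_\Sigma\le c_{\max}m^n$.

Take disjoint sets $\V_0,\ldots,\V_n$ of $k$ vertices each, and put
$$
Z=\sum_{i=0}^n(-1)^i\sum_{v_j\in\V_j,\ j\ne i}\{v_0,\ldots,\hat v_i,\ldots,v_n\}.
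$$
This is a cycle with $c_{\max}=1$ and $m=(n+1)k$. Map $\V_i$ to the $i$th vertex of a regular simplex $\Delta$ with unit edges. Then $|\ell|=1$ and $|V_Z|=k^n\vol(\Delta)$. Hence $s_n\ge n$.

Now let $n=3$. In the plane $\R^2\times\{0\}$ take a regular $k$-gon with unit sides centred at the origin. Its circumradius is $\rho=1/(2\sin(\pi/k))$. Form the bipyramid over it with apices $(0,0,\pm i\rho)$. The edges through the apices have $\ell_{uv}=\rho^2+(i\rho)^2=0$, so $|\ell|=1$. The volume has absolute value
$$
\frac k3\,\rho^3\sin\frac{2\pi}k\sim\frac{k^3}{12\pi^2}.
$$
Take the sum of $k$ copies of this bipyramid that share the polygon but have distinct (abstract) apices. It has $c_{\max}=1$, $m=3k$, and volume of order~$k^4$. Hence $s_3\ge4$.
\end{proof}

The single bipyramid shows that the volume of a triangulated sphere in $\C^3$ with $|\ell|=1$ can be of order~$m^3$. In~$\R^3$ the isoperimetric inequality allows only~$m^{3/2}$.

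\begin{quest}
Is it true that $s_3=4$ and $s_n=n$ for $n\ge4$?
\end{quest}

\section{Small polyhedra in non-Euclidean spaces}\label{section_small}

Main Lemma also gives a quantitative counterpart of the vanishing of $H_{n-1}$ in \cite[section 5]{Gai14b}. As before, $s$ satisfies~\eqref{eq_s}.

\begin{propos}\label{propos_hom}
Let $X_v\in\C^d$ be non-zero vectors such that $|(X_u,X_v)|\le1$ whenever $u$ and $v$, possibly equal, lie in a common simplex of~$K$. There is $C=C(n,s)$ such that $Z$ bounds a chain with real coefficients in the complex $K'$ of all subsets of~$\V$ on which $|(X_u,X_v)|\le Cm^{2/s}$.
\end{propos}

\begin{proof}
Take $h_0$ from Lemma~\ref{lem_h0} with $E=0$. Put $\varepsilon_j=2^{-j}\varepsilon_0$ and $G_j=F_{\varepsilon_j}\circ\dots\circ F_{\varepsilon_1}$. By (a) and (ii), there is $c_0=c_0(n,s)\in(0,1)$ such that all the cycles $G_jh_0(Z)$ are homologous to $h_0(Z)$ in the set $\mathcal U=\{q>c_0\}$. Put $\rho=(m/c_0)^{1/s}$. Every $h\in\mathcal U$ has a vertex with $|X_v|_h<\rho$. Decreasing~$c_0$, we may also assume by (a) that $|X_v|_{h_0(p)}<\rho$ whenever $p_v\ge1/(2n)$. Define $K'$ by the bound~$4\rho^2$. It contains~$K$.

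Let $\phi\colon(0,\infty)\to[0,1]$ be smooth, equal to $1$ on $(0,\rho]$ and to $0$ on $[2\rho,\infty)$. Normalizing the weights
$$
\phi(|X_v|_h)+\prod_{u\in\V}\bigl(1-\phi(|X_u|_h)\bigr),
$$
we obtain a smooth mapping $\mu$ from $\cH$ to the full simplex on~$\V$. Its differential is bounded by~\eqref{eq_Lip}, and $\mu(\mathcal U)\subset|K'|$ by~\eqref{eq_CS}.

For $p\in|K|$, let $p'$ be the point with coordinates proportional to $\max(p_v-\frac1{2n},0)$. The segments from $p$ to $p'$ and from $p'$ to $\mu(h_0(p))$ lie in~$|K'|$. So all the cycles $\mu G_jh_0(Z)$ are homologous to $Z$ in~$K'$.

Let $a$ be a real $(n-1)$-cocycle on~$K'$. Extend it by zero to a cochain on the full simplex, and let $\vartheta$ be the corresponding Whitney form. Write $h_0(Z)=\partial\Gamma$ in~$\cH$. Then
$$
a(Z)=\int_{G_jh_0(Z)}\mu^*\vartheta=\int_{G_j\Gamma}\mu^*d\vartheta.
$$
The last integral tends to $0$ by~(i). Thus every real cocycle vanishes on~$Z$.
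\end{proof}

We now follow the method of \cite{Gai15,Gai17}: complexify the configuration space and apply Liouville's theorem.

\begin{proof}[Proof of Theorem~\ref{theorem_small}]
Choose $s$ satisfying~\eqref{eq_s} with $1/s\le\varkappa$. Realize $S^n$ and $\Lambda^n$ in the quadric $\mathcal Q=\{(a,a)=1\}\subset\C^{n+1}$, as the real points and as the points $(x_0,ix_1,\ldots,ix_n)$ with $x_j$ real and $x_0>0$. The product $(a,b)$ is then the cosine or the hyperbolic cosine of the distance. The holomorphic form
$$
\varpi=\sum_j(-1)^ja_j\,da_0\wedge\dots\wedge\widehat{da_j}\wedge\dots\wedge da_n
$$
restricts to the volume form on~$S^n$ and to a constant multiple of the volume form on~$\Lambda^n$. It is closed on~$\mathcal Q$, and its periods are real because $\mathcal Q$ deformation retracts onto~$S^n$.

Let $\Sigma\subset\mathcal Q^m$ be the complex affine variety of configurations $\mathbf a=(a_v)$ for which the products $(a_u,a_v)$, $\{u,v\}\in K$, take the values prescribed by the given polyhedron. With $\delta=cm^{-\varkappa}\le1$, these values satisfy $|(a_u,a_v)-1|\le\delta^2$. Let $K(\mathbf a)$ be the complex of all subsets of $\V$ on which $|(a_u,a_v)-1|<\frac12$. Apply Proposition~\ref{propos_hom} to the vectors $X_v=\delta^{-1}(a_v,i)\in\C^d$. If $c$ is small enough, we find that for every $\mathbf a\in\Sigma$ the cycle $Z$ bounds a real chain $Y$ in~$K(\mathbf a)$.

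Map $|K(\mathbf a)|$ to $\mathcal Q$ by $p\mapsto x/\sqrt{(x,x)}$, where $x=\sum p_va_v$ and the principal square root is taken. Note that $|(x,x)-1|<\frac12$. The integral of $\varpi$ over the image of a simplex $\{v_0,\ldots,v_n\}$ is
$$
\det(a_{v_0},\ldots,a_{v_n})\int(x,x)^{-\frac{n+1}2}\,dp_1\cdots dp_n.
$$
This expression is holomorphic in~$\mathbf a$. It is bounded, since the square of the determinant is a Gram determinant with bounded entries.

Let $V_Y(\mathbf a)$ be the integral of $\varpi$ over the image of~$Y$. It is holomorphic near~$\mathbf a$. Since the periods of $\varpi$ are real, $\Im V_Y(\mathbf a)$ does not depend on the choice of~$Y$, and so defines a function on~$\Sigma$. This function is bounded, because only finitely many complexes $K(\mathbf a)$ occur and we may fix one chain in each. Its pull-back to the normalization of any irreducible algebraic curve in $\Sigma$ is bounded and harmonic, hence constant. Any two points of an irreducible variety lie on an irreducible curve. So the function is constant on every irreducible component of~$\Sigma$. It follows that each holomorphic function $V_Y$ is locally constant on~$\Sigma$.

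A flex is a path $\mathbf a(t)$ in~$\Sigma$. Near any $t_0$ we can use one and the same chain~$Y$. Its image is a continuously varying chain in $S^n$ or $\Lambda^n$ bounded by the polyhedron. In~$\Lambda^n$ the volume of this chain is the generalized oriented volume. In $S^n$ it differs from a continuous branch of the latter by the volume of a continuously varying cycle, which is constant. In both cases the generalized oriented volume is locally constant in~$t$.
\end{proof}

\end{document}
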